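\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand\M{{\mathcal M}}
\newcommand\U{{\mathcal U}}
\newcommand\X{{\mathcal X}}
\newcommand\Z{{\mathcal Z}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\bq{{\mathbf q}}
\newcommand\eps{\epsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\op{{\mathrm{op}}}
\newcommand\vt{\mathbin{\overline\otimes}}

\begin{document}

\title[Horn triples and generic flags]{Exact solutions of all Horn intersection problems for generic flags in McDuff factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Horn triple poses a Schubert intersection problem for three flags of projections in a finite von Neumann algebra. In a finite factor, the problem is known to have a solution when the Littlewood--Richardson coefficient is $1$. For coefficient $2$ it can fail to have one, because the relative invariant subspace problem has a negative answer. We prove that in every McDuff factor with separable predual there is a dense $G_\delta$ set of triples of flags for which the problems of all Horn triples have exact solutions. The Littlewood--Richardson coefficient is arbitrary, and Connes embeddability is not assumed. The proof applies to representations of any acyclic quiver. It reduces the question to two cases. One is settled by graphs of nearly nilpotent endomorphisms, and the other by an implicit function theorem modulo operators of small rank.
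\end{abstract}

\maketitle

\section{Introduction and description of results}

The inequalities relating the eigenvalues of two Hermitian matrices to those of their sum come from intersections of Schubert varieties. Let $I=\{i_1<\cdots<i_r\}$, $J=\{j_1<\cdots<j_r\}$ and $K=\{k_1<\cdots<k_r\}$ be subsets of $\{1,\ldots,n\}$ with
\begin{equation}\label{eq:sum}
\sum_{\ell=1}^r(i_\ell+j_\ell+k_\ell-3\ell)=2r(n-r).
\end{equation}
We call $(I,J,K)$ a {\em Horn triple} if, for any three complete flags $E,F,G$ in $\Cpx^n$, some $r$--dimensional subspace meets each of $E_{i_\ell}$, $F_{j_\ell}$ and $G_{k_\ell}$ in dimension at least $\ell$, for all $\ell$. For general flags, the number of these subspaces is the Littlewood--Richardson coefficient of the triple. By the work of Klyachko and of Knutson and Tao, these are the triples of Horn's recursion, in the symmetric form denoted $\widetilde T^n_r$ in~\cite{CD}. We refer to Fulton's survey~\cite{F}.

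Now let $\M$ be a finite von Neumann algebra with a normal faithful tracial state $\tau$. A {\em flag} in $\M$ is an increasing family $e=(e_t)_{0\le t\le1}$ of projections with $\tau(e_t)=t$.

\begin{defi}
A {\em solution} of $(I,J,K)$ for the flags $e,f,g$ is a projection $p\in\M$ such that $\tau(p)=r/n$ and, for $1\le\ell\le r$,
\[
\tau(p\wedge e_{i_\ell/n})\ge\frac\ell n,\qquad
\tau(p\wedge f_{j_\ell/n})\ge\frac\ell n,\qquad
\tau(p\wedge g_{k_\ell/n})\ge\frac\ell n.
\]
\end{defi}

Bercovici and Li~\cite{BL} used such projections to prove eigenvalue inequalities in $\M$. Collins and Dykema~\cite{CD} say that a triple has property P$_n$ if it always has a solution, and they asked whether every Horn triple has this property. They proved it for $r\le2$, and for $r=3$ when the Littlewood--Richardson coefficient is $1$. For the triple with $I=J=K=\{2,4,6\}$ and $n=6$, whose coefficient is $2$, they found approximate solutions, of trace at most $\frac12+\eps$, for flags in general position. Bercovici, Collins, Dykema, Li and Timotin~\cite{BCDLT} then solved all triples of coefficient $1$ in all finite factors, which suffices to prove all the Horn inequalities.

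Larger coefficients behave differently. By~\cite[\S7]{BCDLT}, the problem of coefficient $2$ just mentioned is equivalent to the invariant subspace problem relative to a II$_1$--factor. Recent preprints give a negative answer to the latter, first in the hyperfinite factor $R$ (OpenAI~\cite{OA}) and then in every II$_1$--factor with separable predual (Chan~\cite{Ch}). So an exact existence theorem for all Horn triples has to exclude some flags, even in $R$.

We show that in a McDuff factor it is enough to exclude a meager set. Recall that a II$_1$--factor $\M$ is {\em McDuff} if $\M\cong\M\vt R$. If the predual is separable, the flags form a Polish space for the metric $\sup_t\|e_t-e'_t\|_2$. Our main result, Theorem~\ref{thm:main}, is the following.

\smallskip
{\em In every McDuff factor with separable predual, there is a dense $G_\delta$ set of triples of flags for which every Horn triple, for all $n$ and $r$, has a solution.}
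\smallskip

\noindent
The solutions lie in $\M$ itself and have exactly the required trace. The theorem covers $R$, and it covers $\mathcal N\vt R$ for every II$_1$--factor $\mathcal N$ with separable predual, whether or not $\mathcal N$ embeds in $R^\omega$. We deduce it from a result on subrepresentations of quiver representations, Theorem~\ref{thm:quiver}. Our genericity refers to the $2$--norm, and so differs from the operator norm genericity considered in~\cite{BCDLT}.

Like~\cite{CD}, we first reduce and then construct. Section~\ref{sec:prelims} collects facts about affiliated operators, quivers and Baire category. In Section~\ref{sec:red}, results of Schofield and of Derksen and Weyman are used to reduce the theorem to two types of problem. Both types are solved in Section~\ref{sec:constr}. The first construction starts from a chain of almost invariant subspaces, as in~\cite{CD}. The second is a Newton iteration that discards a projection of small trace at each step, and it relies on Popa's asymptotic freeness theorem. Section~\ref{sec:open} records what we do not prove.

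\section{Preliminaries concerning affiliated operators and quivers}\label{sec:prelims}

From now on, $\M$ is a McDuff factor with separable predual.

\subsection{Affiliated operators}

Let $\U$ be the algebra of operators affiliated with $\M$. With the topology of convergence in measure it is a Polish topological $*$--algebra~\cite{N}. On projections and unitaries this is the $2$--norm topology. Two finite chains of projections that have the same traces and are close in $2$--norm are conjugate by a unitary close to $1$ in $2$--norm.

By a {\em module} we mean a finitely generated projective right $\U$--module. Modules form an abelian category in which all exact sequences split. Submodules of $\U^k$ correspond to projections in $M_k(\M)$, and their dimension is given by $\Tr\otimes\tau$. The {\em rank} of a matrix is the dimension of its range. A matrix is small in measure exactly when it is the sum of one of small norm and one of small rank. Rank is lower semicontinuous, so the invertible matrices form a $G_\delta$ set. Inversion is continuous on this set.

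\begin{lemma}\label{lem:basic}
{\rm(i)} On matrices over $\U$ of a fixed size and rank, the range and kernel projections are continuous.

{\rm(ii)} Let $x(t)$ be a polynomial in $t\in\Cpx$ whose coefficients are affiliated with a von Neumann algebra having a normal faithful tracial state. If $x(t)$ is invertible for one $t$, then it is invertible for all but countably many $t$.
\end{lemma}
\begin{proof}
For (i), let $x_k\to x$, with range projections $p_k$ and $p$. Then $(1-p_k)x\to0$. Multiplying by the partial inverse of $x$ gives $(1-p_k)p\to0$, and $p_k\to p$ since the traces agree. For kernels, take adjoints.

For (ii), suppose $x(t_0)$ is invertible. Substituting $t=t_0+1/s$ reduces us to a monic polynomial in $s$, and passing to its companion matrix reduces us to $s-y$. The kernels of $s-y$ for distinct $s$ are independent, so only countably many are nonzero.
\end{proof}

In particular, suppose a square matrix depends polynomially on finitely many variables in $\U$ and is invertible at one point. Applying (ii) on lines through that point shows that it is invertible on a dense $G_\delta$ set.

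\subsection{Representations of quivers}

Fix a finite quiver without oriented cycles. A representation $V$ consists of spaces $V_v$ at the vertices and maps $V_a:V_v\to V_w$ for the arrows $a:v\to w$. We use finite dimensional complex representations and representations by modules. The latter have real dimension vectors. Put
\[
|x|=\sum_v|x_v|,\qquad\langle x,y\rangle=\sum_vx_vy_v-\sum_{a:v\to w}x_vy_w.
\]
For $X$ complex and $V$ of either kind, $\Hom(X,V)$ and $\Ext(X,V)$ are the kernel and cokernel of
\begin{gather*}
d_{X,V}:\bigoplus_v\Hom_\Cpx(X_v,V_v)\to\bigoplus_{a:v\to w}\Hom_\Cpx(X_v,V_w),\\
(\phi_v)_v\mapsto(V_a\phi_v-\phi_wX_a)_a.
\end{gather*}
Their dimensions differ by $\langle\dim X,\dim V\rangle$. A short exact sequence in either variable gives a six--term exact sequence. In particular, the vanishing of $\Ext(X,V)$ passes to subrepresentations of $X$ and to quotients of $V$.

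Write $X\perp V$ if $d_{X,V}$ is bijective, and let $X^\perp$ be the class of such $V$. If this relation holds for two terms of a short exact sequence, in either variable, then it holds for the third. For integer dimension vectors, write $x\perp y$ if $X\perp Y$ for some complex representations of these dimensions, and hence for general ones. We then call $(x,y)$ a {\em perpendicular pair}. This relation is preserved by sums in either variable.

A {\em Schur root} is the dimension vector $x$ of a complex representation with only scalar endomorphisms. It is {\em real} if $\langle x,x\rangle=1$ and {\em isotropic} if $\langle x,x\rangle=0$. In the real case that representation $E$ is unique and general, satisfies $\Ext(E,E)=0$, and is called {\em exceptional}. In the isotropic case $x\perp x$. An {\em exceptional sequence} is a list of exceptional representations with $E_i\perp E_l$ for $i<l$.

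Let $\theta$ be an integer linear functional on dimension vectors. A complex representation is {\em $\theta$--semistable} if $\theta$ vanishes on it and is $\le0$ on its subrepresentations. These representations form an abelian category, whose simple objects are called {\em $\theta$--stable}~\cite{K}. We need the following known results.

\begin{itemize}
\item[(Q1)] (Schofield~\cite{S92}.) A general complex representation $V$ of dimension $x+y$ has a subrepresentation of dimension $x$ if and only if $\Ext(X,Y)=0$ for general $X,Y$ of dimensions $x,y$. The number of these subrepresentations $S$ is finite and nonzero if and only if $x\perp y$, and then each of them satisfies $S\perp V/S$.

\item[(Q2)] (Derksen and Weyman~\cite[\S\S3--4]{DW}.) Suppose a general representation of dimension $\gamma$ is $\theta$--semistable. Let $\gamma_1,\ldots,\gamma_s$ be the distinct dimension vectors of its stable composition factors, with multiplicities $m_i$. They are linearly independent Schur roots, and they can be ordered so that $\gamma_i\perp\gamma_l$ for $i<l$. If $m_i\ge2$, then $\gamma_i$ is real or isotropic.

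\item[(Q3)] If a general representation of dimension $\alpha+\beta$ has exactly one subrepresentation of dimension $\alpha$, then $\alpha=\sum c_i\rho_i$, with positive integers $c_i$ and real Schur roots $\rho_i$ such that $\rho_i\perp\beta$ and $\rho_i\perp\rho_l$ for $i<l$.

\item[(Q4)] (Geigle and Lenzing~\cite{GL}, Crawley-Boevey~\cite{CB}.) Given an exceptional sequence $E_1,\ldots,E_s$, there is a complex representation $A$ with $\Ext(A,A)=0$ such that the complex representations in $A^\perp$ form the smallest class that contains the $E_i$ and is closed under kernels, cokernels and extensions. The real span of the $\dim E_i$ is the set of $x$ with $\langle\dim A',x\rangle=0$ for all direct summands $A'$ of $A$.

\item[(Q5)] Given an isotropic Schur root $\delta$, there are a complex representation $A$ and a representation $X(z)$ of rank $\delta$ by matrices over $\Cpx[z]$ with the following properties. The functor $T\mapsto X(T)$ is an equivalence from modules with an endomorphism onto the representations by modules in $A^\perp$, and likewise over $\Cpx$. The endomorphism $z(V)$ of $V\in A^\perp$ that corresponds to $T$ is a fixed polynomial in the entries of $V$ and of $d_{A,V}^{-1}$.
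\end{itemize}

Here is how (Q3) and (Q5) follow from their usual forms. Under the hypothesis of (Q3), the semi--invariants in dimension $\alpha$ of weight $-\langle\cdot,\beta\rangle$ form a one--dimensional space~\cite{DSW}. By the generalized Fulton conjecture~\cite[Appendix]{DW}, the same holds for all positive multiples of this weight. So the moduli space of semistable representations is a point. All the stable factors in (Q2) are therefore real, and they are perpendicular to $\beta$ because they are semistable.

For (Q5), $\delta$ is the sum of the dimension vectors of an exceptional pair that generates a copy of the category of Kronecker representations~\cite{DW02,PW}. Apply (Q4) to this pair. The universal localization of the path algebra at the resulting representation is Morita equivalent to the Kronecker algebra~\cite{GL,S85}. Adding a simple regular Kronecker module as a further summand inverts one of the two arrows, and gives a localization Morita equivalent to $\Cpx[z]$. Take $X(z)$ to be the Morita bimodule. The last assertion holds because $z$ is a central element of this localization.

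Finally, let $P(\gamma)$ be the convex hull of the dimension vectors of the subrepresentations of a general complex representation of dimension $\gamma$. The subrepresentations that maximize a linear functional are closed under sums and intersections. Hence each vertex of $P(\gamma)$ is the dimension vector of exactly one subrepresentation.

\subsection{Baire category}

Call a continuous map between Polish spaces {\em dominant} if its range is dense and the image of every nonempty open set is somewhere dense. Continuous open surjections are dominant, and so are compositions of dominant maps. If $\pi$ is continuous and both $\sigma$ and $\pi\circ\sigma$ are dominant, then $\pi$ is dominant.

\begin{lemma}\label{lem:baire}
A dominant map $\pi$ sends comeager sets onto comeager sets.
\end{lemma}
\begin{proof}
The preimage of a closed nowhere dense set is nowhere dense, so preimages of meager sets are meager. Let $Y$ be a dense $G_\delta$ set. Its image is analytic and so has the Baire property. If $\pi(Y)$ were not comeager, it would be meager in a nonempty open set $O$. Then $Y$ would be meager in the nonempty open set $\pi^{-1}(O)$, which is impossible.
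\end{proof}

For integer dimension vectors $\alpha,\beta$ and $\gamma=\alpha+\beta$, let
\[
\X_\gamma=\prod_{a:v\to w}M_{\gamma_w\times\gamma_v}(\U).
\]
We identify a subrepresentation of $V\in\X_\gamma$ with the tuple $p$ of projections $p_v\in M_{\gamma_v}(\M)$, subject to $(1-p_w)V_ap_v=0$. Let $\Z_{\alpha,\beta}$ be the Polish space of pairs $(V,p)$ in which $p$ is a subrepresentation of dimension $\alpha$, and put $\pi(V,p)=V$.

\begin{defi}
The pair $(\alpha,\beta)$ is {\em dominant} if $\pi:\Z_{\alpha,\beta}\to\X_\gamma$ is dominant.
\end{defi}

Every point of $\Z_{\alpha,\beta}$ has the form
\begin{equation}\label{eq:tri}
V_a=u_w\begin{pmatrix}S_a&B_a\\0&Q_a\end{pmatrix}u_v^*,\qquad
p_v=u_v\begin{pmatrix}1&0\\0&0\end{pmatrix}u_v^*,
\end{equation}
with unitaries $u_v$, with $S\in\X_\alpha$ and $Q\in\X_\beta$, and with arbitrary $B_a$. This parametrization is continuous. It is also open, because close projections of equal trace are conjugate by unitaries close to $1$.

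The McDuff property enters only through the next lemma.

\begin{lemma}\label{lem:mcduff}
Let $V\in\X_\gamma$, and suppose that $V\otimes1$ has a subrepresentation $P$ of dimension $\alpha$ over $\M\vt R$. Then there are $(V_k,p_k)\in\Z_{\alpha,\beta}$ such that $V_k\to V$ and $\|p_k-p\|_2\to\|P-p\otimes1\|_2$ for every tuple $p$ of projections over $\M$.
\end{lemma}
\begin{proof}
Write $\M=\M_0\vt R\vt R\vt\cdots$. Absorbing one more copy of $R$ into later and later tails gives isomorphisms $\sigma_k:\M\vt R\to\M$ with $\sigma_k(x\otimes1)\to x$ in $2$--norm for $x\in\M$, and hence in measure for $x\in\U$. Take $V_k=\sigma_k(V\otimes1)$ and $p_k=\sigma_k(P)$.
\end{proof}

There are two useful sources of such $P$. A subrepresentation of $V^{\oplus m}$ is a subrepresentation of $V\otimes1$ over $\M\otimes M_m(\Cpx)$, with its dimension divided by $m$. Also, given subrepresentations $p^i$ of $V$ and projections $q_i\in R$ with sum $1$, we have the {\em mixture} $\sum p^i\otimes q_i$, of dimension $\sum\tau(q_i)\dim p^i$.

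\section{A reduction procedure for perpendicular pairs}\label{sec:red}

Our goal is to show that all perpendicular pairs are dominant. This is trivial if one member of the pair is zero. The reduction step is the following.

\begin{lemma}\label{lem:red}
If $(x,y)$ and $(y,z)$ are dominant, then $(x,y+z)$ is dominant if and only if $(x+y,z)$ is dominant.
\end{lemma}
\begin{proof}
Let $\Z$ be the space of representations $V\in\X_{x+y+z}$ together with nested subrepresentations of dimensions $x$ and $x+y$. In the parameters~\eqref{eq:tri} for $\Z_{x,y+z}$, the larger subrepresentation amounts to a subrepresentation of $Q$ of dimension $y$. Thus the forgetful map $\Z\to\Z_{x,y+z}$ lifts to the product of $\pi:\Z_{y,z}\to\X_{y+z}$ with the identity in the parameters $(u,S,B)$. This product is dominant, and~\eqref{eq:tri} is an open surjection, so the forgetful map is dominant. Working with $S$ instead of $Q$ shows that $\Z\to\Z_{x+y,z}$ is dominant. Each of the two assertions is therefore equivalent to the dominance of $\Z\to\X_{x+y+z}$.
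\end{proof}

\begin{lemma}\label{lem:real}
If $\rho$ is a real Schur root and $\rho\perp\beta$, then $(c\rho,\beta)$ is dominant for every integer $c\ge1$.
\end{lemma}
\begin{proof}
Let $E$ be exceptional of dimension $\rho$. Choose a complex $Q_0\in E^\perp$ of dimension $\beta$, and put $V_0=E^{\oplus c}\oplus Q_0$. Then $d_{E,V_0}$ is onto, with kernel of dimension $c$. Append $c$ scalar rows to $d_{E,V}$ to get a square matrix $\Delta(V)$ that is invertible at $V_0$. Whenever $\Delta(V)$ is invertible, the last $c$ columns of its inverse are a basis of $\Hom(E,V)$. They identify the evaluation map with a morphism $\phi_V:E\otimes\U^c\to V$.

Let $\lambda$ be a scalar left inverse of $\phi_{V_0}$. There are scalar matrices $b_1,b_2$ with $\lambda\phi_V=b_1(1\otimes\Delta(V))^{-1}b_2$. This is invertible if and only if
\[
\begin{pmatrix}1\otimes\Delta(V)&b_2\\b_1&0\end{pmatrix}
\]
is invertible. By Lemma~\ref{lem:basic}(ii), $\phi_V$ is defined and injective for $V$ in a dense $G_\delta$ set $\X'$. So $\pi$ has dense range.

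The case $\beta=0$ shows that the representations isomorphic to $E\otimes\U^c$ are dense in $\X_{c\rho}$. Hence the points~\eqref{eq:tri} with $S\cong E\otimes\U^c$ and $E\perp Q$ are dense in $\Z_{c\rho,\beta}$. At such a point $(V,p)$, the map $d_{E,V}$ is onto and $p$ is the range of the evaluation map $E\otimes\Hom(E,V)\to V$. Let $V'\to V$ with $V'\in\X'$. By Lemma~\ref{lem:basic}(i), the kernel of $d_{E,V'}$ tends to that of $d_{E,V}$, and then the range of $\phi_{V'}$ tends to $p$. So the image of each neighborhood of $(V,p)$ is dense near $V$.
\end{proof}

\begin{prop}\label{prop:unique}
If a general complex representation of dimension $\alpha+\beta$ has exactly one subrepresentation of dimension $\alpha$, then $(\alpha,\beta)$ is dominant. Consequently, for all $V$ in a comeager subset of $\X_\gamma$, every vertex of $P(\gamma)$ is the dimension vector of a subrepresentation of $V$.
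\end{prop}
\begin{proof}
We show that every pair of the form in (Q3) is dominant, by induction on the number of terms. Put $x=c_1\rho_1$ and $y=\alpha-x$. The pairs $(x,y)$ and $(x,y+\beta)$ are dominant by Lemma~\ref{lem:real}, and $(y,\beta)$ is dominant by induction. Now apply Lemma~\ref{lem:red}. The last assertion follows from Lemma~\ref{lem:baire}.
\end{proof}

\begin{defi}
Let $(\alpha,\beta)$ be a perpendicular pair with sum $\gamma$. It is of {\em isotropic type} if it equals $(\delta,(m-1)\delta)$ for an isotropic Schur root $\delta$ and some $m\ge2$. It is of {\em exceptional type} if there is an exceptional sequence $E_1,\ldots,E_s$ such that $\gamma$ is a positive integer combination of the $\dim E_i$, and $P(\gamma)$ contains a neighborhood of $\alpha$ in the real span of the $\dim E_i$.
\end{defi}

\begin{prop}\label{prop:red}
If all pairs of isotropic type and of exceptional type are dominant, then all perpendicular pairs are dominant.
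\end{prop}
\begin{proof}
Let $\alpha\perp\beta$, with $\alpha,\beta\ne0$ and $\gamma=\alpha+\beta$. We use induction on $|\gamma|$. The induction hypothesis and Lemma~\ref{lem:red} give the following rule.
\begin{itemize}
\item[($*$)] If $\gamma=x+y+z$, where $x,z\ne0$, $x\perp y$ and $y\perp z$, then $(x,y+z)$ is dominant if and only if $(x+y,z)$ is dominant.
\end{itemize}

Let $F$ be the face of $P(\gamma)$ that contains $\alpha$ in its relative interior. Choose an integer functional $\theta$ whose set of maximizers in $P(\gamma)$ is $F$. Take a general complex $V$ of dimension $\gamma$ and a subrepresentation $S$ of dimension $\alpha$, so that $S\perp V/S$. Among the subrepresentations maximizing $\theta$ there are a least one $S_-$ and a greatest one $S_+$. Each is the only subrepresentation of its dimension. So $S_\pm\perp V/S_\pm$, and Proposition~\ref{prop:unique} applies to both.

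Suppose $S_-\ne0$. The functional $\theta$ is positive on nonzero quotients of $S_-$ and is $\le0$ on subrepresentations of $V/S$. Thus $\Hom(S_-,V/S)=0$. Also $\Ext(S_-,V/S)=0$, since $S_-\subset S$. Hence $S_-\perp V/S$, and it follows that $S_-\perp S/S_-$ and $S/S_-\perp V/S$. Applying ($*$) to the dimension vectors of $S_-$, $S/S_-$ and $V/S$ finishes this case. If $S_+\ne V$, the same reasoning gives $S\perp V/S_+$, and we apply ($*$) to $S$, $S_+/S$ and $V/S_+$.

We may now assume that $0,\gamma\in F$, so that $V$ is $\theta$--semistable. Write $\gamma=\sum m_i\gamma_i$ as in (Q2). Then $F$ lies in the box $\{\sum t_i\gamma_i:0\le t_i\le m_i\}$. By (Q1), $F$ contains the partial sums $\sum_{i\le l}m_i\gamma_i$. These are therefore vertices of $P(\gamma)$, and the affine span of $F$ is the real span of the $\gamma_i$. Since $\alpha$ is relatively interior to $F$,
\[
\alpha=\sum t_i\gamma_i,\qquad 0<t_i<m_i.
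\]
The $t_i$ are integers, because they count composition factors of $S$. So $m_i\ge2$, and each $\gamma_i$ is real or isotropic. If all are real, the pair is of exceptional type.

Otherwise, let $\delta=\gamma_j$ be the first isotropic one. Put $b=\sum_{i<j}m_i\gamma_i$ and $b'=\sum_{i>j}m_i\gamma_i$. We claim that
\begin{equation}\label{eq:claim}
(b+\delta,\ \gamma-b-\delta)\ \text{ is dominant.}
\end{equation}
If $b\ne0$, this follows from Proposition~\ref{prop:unique} for the vertex $b$ and from ($*$) for $(b,\delta,\gamma-b-\delta)$. If $b=0$ and $b'\ne0$, use the vertex $m_j\delta$ and ($*$) for $(\delta,(m_j-1)\delta,b')$. If $b=b'=0$, the pair is of isotropic type.

We next construct a dimension vector $\omega$ that lies below both $b+\delta$ and $\alpha$. For $i<j$, let $E_i$ be the exceptional representation of dimension $\gamma_i$. Let $W_j$ be a general stable representation of dimension $\delta$. For $i=j-1,\ldots,1$ in turn, put
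\[
h_i=\dim\Ext(W_{i+1},E_i),\qquad k_i=\min(h_i,t_i),
\]
and use $k_i$ linearly independent classes to form an extension
\[
0\to E_i^{\oplus k_i}\to W_i\to W_{i+1}\to0.
\]
We have $\Hom(W_{i+1},E_i)=0$, since the stable factors of $W_{i+1}$ are different from $E_i$. Hence $\Hom(W_i,E_i)=0$ and $\dim\Ext(W_i,E_i)=h_i-k_i$. Both equalities remain true with $W_1$ in place of $W_i$, because $E_l\perp E_i$ for $l<i$. Let
\[
\omega=\dim W_1=\delta+\sum_{i<j}k_i\gamma_i.
\]
Then $\omega\perp\gamma_i$ when $i\ge j$, and also when $i<j$ and $k_i=h_i$. These cases include every $\gamma_i$ that occurs in $\alpha-\omega$. Thus $\omega\perp\alpha-\omega$.

Take general $S',Q'$ of dimensions $\alpha,\beta$. By (Q1), $S'$ has a subrepresentation $W'$ of dimension $\omega$, and $\Ext(W',Q')=0$. Therefore
\[
0\le\langle\omega,\beta\rangle=\sum_{i<j}(m_i-t_i)(k_i-h_i).
\]
This forces $k_i=h_i$ for all $i<j$, so $\omega\perp\gamma_i$ for every $i$. It also gives $W'\perp Q'$, whence $S'/W'\perp Q'$ and $\alpha-\omega\perp\beta$.

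Now apply ($*$) to $(\omega,\ b+\delta-\omega,\ \gamma-b-\delta)$. This is allowed because the middle term is a nonnegative combination of the $\gamma_i$ with $i<j$. By~\eqref{eq:claim}, $(\omega,\gamma-\omega)$ is dominant. A last application of ($*$), to $(\omega,\alpha-\omega,\beta)$, completes the proof.
\end{proof}

\section{Construction of projections}\label{sec:constr}

\subsection{Pairs of isotropic type}

The idea is simplest for one operator $T$ with $\ker T=\operatorname{ran}T$. For large $s$, the graph of $sT$ is close to $\ker T\oplus\ker T$. If $T'$ is close enough to $T$, then the same is true of the graph of $sT'$, and this graph is exactly invariant under $T'\oplus T'$.

\begin{prop}\label{prop:iso}
Every pair $(\delta,(m-1)\delta)$ of isotropic type is dominant.
\end{prop}
\begin{proof}
A mixture of $0$ and $V$ has dimension $\delta$, so $\pi$ has dense range by Lemma~\ref{lem:mcduff}. Let $O$ be a nonempty open subset of $\Z_{\delta,(m-1)\delta}$, and take $A$ and $X(z)$ from (Q5). By Lemma~\ref{lem:basic}(ii), $O$ contains a point $(V,p)$ with $S,Q\in A^\perp$ in~\eqref{eq:tri}. Then $V\cong X(T)$ for an endomorphism $T$ of $\U^m$, and $S$ corresponds to an invariant submodule $H$ of dimension $1$. We may take $H$ to be the last summand of $\U^m$. Fix this isomorphism. A small change of $T$ that keeps $H$ invariant then gives another point of $O$.

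We use this freedom to make $T$ nilpotent. For a large integer $N$, write $\U=M_N(\U_0)$ and view $T$ as a matrix of size $mN$ over $\U_0$. Let $b_1,\ldots,b_{mN}$ be the standard basis. Thus $H$ corresponds to the span of the last $N$ vectors, the first of which is $b'=b_{(m-1)N+1}$. Let $T_0$ be the shift $b_1\mapsto b_2\mapsto\cdots\mapsto b_{mN}\mapsto0$. The matrix
\[
G=\big[\,b_1,\ Tb_1,\ldots,T^{(m-1)N-1}b_1,\ b',\ Tb',\ldots,T^{N-1}b'\,\big]
\]
is the identity when $T=T_0$. By Lemma~\ref{lem:basic}(ii), moving $T$ slightly towards $T_0$ makes $G$ invertible. Then $GH=H$. The matrices $TG$ and $GT_0$ differ in at most two columns, so $T-GT_0G^{-1}$ has rank at most $2/N$ over $\U$. Since $N$ is arbitrarily large, we may assume $T=GT_0G^{-1}$.

For $V'\in\X_{m\delta}\cap A^\perp$ and $s>0$, put $\psi=z(V')^N$ and let $P_s(V')$ be the range of the injective morphism
\[
V'\to(V')^{\oplus m},\qquad \xi\mapsto(\xi,\ s\psi\xi,\ldots,s^{m-1}\psi^{m-1}\xi).
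\]
This is a subrepresentation of $V'\otimes1$ of dimension $\delta$. For fixed $s$ it depends continuously on $V'$, by (Q5) and Lemma~\ref{lem:basic}(i).

We claim that $P_s(V)\to p\otimes1$ as $s\to\infty$. The matrix $\psi_0=T_0^N$ is the scalar shift $u_1\mapsto\cdots\mapsto u_m\mapsto0$ of the standard basis of $\U^m$. The vector
\[
s^{i-m}(u_i,\ s\psi_0u_i,\ldots,s^{m-1}\psi_0^{m-1}u_i)
\]
tends to the vector with $u_m$ in position $m-i+1$ and zeros elsewhere. For $1\le i\le m$, these limits are a basis of $H^{\oplus m}$. Applying $G$ and the fixed isomorphism $X(T)\cong V$, we obtain the claim from Lemma~\ref{lem:basic}(i).

Fix a large $s$. For all $V'\in A^\perp$ close enough to $V$, the projection $P_s(V')$ is close to $p\otimes1$, so $V'\in\overline{\pi(O)}$ by Lemma~\ref{lem:mcduff}. Since $A^\perp$ is dense in $\X_{m\delta}$, the set $\pi(O)$ is dense near $V$.
\end{proof}

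\subsection{An implicit function theorem modulo small rank}

This subsection does not use the McDuff property. It uses Popa's theorem~\cite{P}: if $\mathcal N$ is a II$_1$--factor with separable predual and $0<\eps<1$, then $\mathcal N$ contains a sequence of projections of trace $\eps$ that is asymptotically free from $\mathcal N$.

Fix an integer $h$, and give $\mathcal A=M_h(\Cpx)\otimes\M\vt\M^\op$ the trace $\Tr\otimes\tau\otimes\tau$. Algebraic tensors in $\mathcal A$ act on $\M^h$ through $(a\otimes b)\#x=axb$. The letter $C$ denotes constants independent of $\eps$, $L$ and $\nu$. In the next two lemmas they depend only on $h$, as does the meaning of ``small''.

\begin{defi}
Let $q_1,q_2\in\M$ be projections and put $\bq=1\otimes q_1\otimes q_2$. An element $D\in\mathcal A$ is {\em $(L,\nu)$--surjective at $(q_1,q_2)$} if there is $Y\in\mathcal A$ with $\|Y\|\le L$ and $\|\bq(DY-1)\bq\|_2\le\nu$.
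\end{defi}

This property passes to smaller projections. Replacing $D$ by $D'$ increases $\nu$ by at most $\sqrt h\,L\|D'-D\|$. The next lemma makes $\nu$ as small as we like, at a cost that does not depend on $\nu$.

\begin{lemma}\label{lem:improve}
Let $\eps>0$ be small, let $\tau(q_1),\tau(q_2)\ge\frac12$, and let $D$ be $(L,\eps^2)$--surjective at $(q_1,q_2)$. For every $\nu>0$ there are $q_i'\le q_i$ with $\tau(q_i-q_i')\le4\eps$ such that $D$ is $(4L\eps^{-1/2},\nu)$--surjective at $(q_1',q_2')$.
\end{lemma}
\begin{proof}
In $\bq\mathcal A\bq$, let $P$ be the spectral projection of $\bq DD^*\bq$ for $[0,(2L)^{-2}]$. From $P=PDY\bq-P(DY-1)\bq$ we get $\|P\|_2\le\frac12\|P\|_2+\eps^2$. So the positive element $(\Tr\otimes\tau\otimes\mathrm{id})(P)$ has trace at most $4\eps^4$. Let $q_2'\le q_2$ be its spectral projection for $[0,\eps^3]$, taken in the corner of $q_2$. Then $\tau(q_2-q_2')\le4\eps$.

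Put $\bq_0=1\otimes q_1\otimes q_2'$ and $y=\bq_0P\bq_0$. Then
\begin{equation}\label{eq:lower}
\bq_0DD^*\bq_0\ge(2L)^{-2}(\bq_0-y).
\end{equation}
Let $\mathcal N=q_1\M q_1$, and let $\mathbb E$ apply its normalized trace $\tau_{\mathcal N}$ to the middle tensor factor. The diagonal entries of the positive matrix $\mathbb E(y)$ have norm at most $2\eps^3$, so $\|\mathbb E(y)\|\le2h\eps^3$.

Adjoin freely to $\mathcal N$ a projection $s$ of trace $\eps$, and put $s^\circ=s-\eps$. On the $L^2$ space of the free product, let $\Pi$ be the projection onto the span of the reduced words that begin with $s^\circ$. Then $(1-\Pi)s^\circ(1-\Pi)=0$, and $\Pi x\Pi=\tau_{\mathcal N}(x)\Pi$ for $x\in\mathcal N$. Let these operators act in the middle tensor factor. We have $s^\circ=\Pi s^\circ+(1-\Pi)s^\circ\Pi$ and $\|y^{1/2}\Pi\|^2=\|\mathbb E(y)\|$. Hence, for small $\eps$,
\begin{align*}
\|(1-s)y(1-s)\|&=\|y^{1/2}(1-s)y^{1/2}\|\le1-\eps+\|y^{1/2}s^\circ y^{1/2}\|\\
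&\le1-\eps+2\|\mathbb E(y)\|^{1/2}\le1-\eps/2.
\end{align*}
By~\eqref{eq:lower}, the compression of $\bq_0DD^*\bq_0$ by $1-s$ is at least $\eps/(8L^2)$.

Now take asymptotically free projections $s_k\in\mathcal N$ of normalized trace $\eps$, and put $\bq_k=1\otimes(q_1-s_k)\otimes q_2'$ for $k\ge1$. The moments of $\bq_kDD^*\bq_k$ converge to those of the compression just considered. Indeed, this is immediate if $\bq_0DD^*\bq_0$ is replaced by an algebraic tensor, and it follows in general by bounded approximation in $2$--norm. Thus the spectral projection of $\bq_kDD^*\bq_k$ for $[0,\eps/(16L^2)]$, taken in $\bq_k\mathcal A\bq_k$, has trace tending to zero. Let $\varphi$ vanish on this interval and equal $1/t$ beyond it. For large $k$, the projection $q_1'=q_1-s_k$ and the element $Y'=D^*\bq_k\varphi(\bq_kDD^*\bq_k)$ have the required properties.
\end{proof}

\begin{lemma}\label{lem:linear}
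In Lemma~\ref{lem:improve}, suppose also that each entry of $D$ is an elementary tensor. Given $c\in\M^h$ and $\nu>0$, there are $x\in\M^h$ and $q_i'\le q_i$ with $\tau(q_i-q_i')\le C\eps$ such that
\[
\|x\|\le CL\eps^{-3/2}\|q_1cq_2\|,\qquad\|q_1'(c+D\#x)q_2'\|\le\nu,
\]
and $D$ is $(4L\eps^{-1/2},\nu)$--surjective at $(q_1',q_2')$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:improve} with a tolerance $\nu'\le\nu$ to be chosen below. Denote the resulting projections by $q_i'$ and $\bq'$, and replace $c$ by $q_1'cq_2'$. We may assume $c\ne0$. By Kaplansky's theorem there is an algebraic tensor $Y$ with $\|Y\|\le4L\eps^{-1/2}$ such that $Z=\bq'(DY-1)\bq'$ satisfies $\|Z\|_2\le2\nu'$.

Let $s$ run through asymptotically free projections of trace $\eps$ in $\M$, and put $u=1-s/\eps$. Then $\tau(u)=0$ and $\|u\|_2<\eps^{-1/2}$. Freeness gives $\tau(uaub)\to\tau(u^2)\tau(a)\tau(b)$ for $a,b\in\M$. Therefore $\|w\#u\|_2\to\|w\|_2\|u\|_2$ for every algebraic tensor $w$.

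Let $\mathbf c$ be the column with entries $c_i\otimes q_2'$. Then $\bq'\mathbf c=\mathbf c$ and $\mathbf c\#u=c-\eps^{-1}csq_2'$. So $x_0=-(Y\mathbf c)\#u$ satisfies
\begin{equation}\label{eq:solve}
c+q_1'(D\#x_0)q_2'=\eps^{-1}csq_2'-(Z\mathbf c)\#u.
\end{equation}
Far enough along the sequence, we have
\[
\|x_0\|_2\le CL\eps^{-1}\|c\|,\qquad\|(Z\mathbf c)\#u\|_2\le C\nu'\eps^{-1/2}\|c\|.
\]
Every $a\in\M$ is the sum of an element of norm at most $\eps^{-1/2}\|a\|_2$ and one of rank at most $\eps$. Decompose the entries of $x_0$ and of $(Z\mathbf c)\#u$ in this way, and let $x$ be the first part of $x_0$. The entries of $D\#(x-x_0)$ and of $csq_2'$ have rank at most $C\eps$. By~\eqref{eq:solve}, each entry of $q_1'(c+D\#x)q_2'$ is the sum of an element of norm at most $C\nu'\eps^{-1}\|c\|$ and one of rank at most $C\eps$. Shrink $q_1'$ so that it annihilates the terms of small rank. If $\nu'$ was chosen small enough, the lemma follows.
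\end{proof}

Let $\alpha\perp\beta$. Write a bounded $V\in\X_{\alpha+\beta}$ in blocks as $V_a=\left(\begin{smallmatrix}S_a&B_a\\N_a&Q_a\end{smallmatrix}\right)$. The graphs of the matrices $\xi_v\in M_{\beta_v\times\alpha_v}(\M)$ form a subrepresentation exactly when $\Phi_V(\xi)=0$, where
\[
\Phi_V(\xi)_a=N_a+Q_a\xi_v-\xi_wS_a-\xi_wB_a\xi_v\qquad(a:v\to w).
\]
Since $\langle\alpha,\beta\rangle=0$, this is a map $\M^h\to\M^h$ with $h=\sum\alpha_v\beta_v$. We have
\begin{equation}\label{eq:taylor}
\Phi_V(\xi+x)=\Phi_V(\xi)+D_V(\xi)\#x-(x_wB_ax_v)_a,
\end{equation}
where $D_V(\xi)\in\mathcal A$ is the matrix of the map
\[
x\mapsto\big((Q_a-\xi_wB_a)x_v-x_w(S_a+B_a\xi_v)\big)_a.
\]
Its entries are elementary tensors.

\begin{prop}\label{prop:lift}
Suppose that $V$ is bounded and all $N_a=0$, so that the first blocks form a subrepresentation $p$. Suppose that $D_V(0)D_V(0)^*$ has zero kernel in $\mathcal A$. Then for every $\eta>0$, every $V'$ close enough to $V$ in measure has a subrepresentation $p'$ with $\|p'-p\|_2<\eta$.
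\end{prop}

The dimension vector of $p'$ is close to $\alpha$, but need not equal it.

\begin{proof}
Here $C$ may depend on the quiver, on $\alpha$ and $\beta$, and on $\|V\|$. Fix a small $\eps>0$. By the spectral theorem, $D_V(0)$ is $(L,\eps^2)$--surjective at $(1,1)$ for some $L$. Choose $\eps_0\le\eps$ with $\eps_0^{-1}\ge4L\eps^{-1/2}$. By Lemma~\ref{lem:improve}, $D_V(0)$ is $(\eps_0^{-1},\eps_0^2/2)$--surjective at a pair $(q_1^0,q_2^0)$ of projections of trace at least $1-4\eps$. Put $\eps_{j+1}=\eps_j^{7/4}$.

Let $W$ be close to $V$ in norm. We construct $\xi_j$ and decreasing projections $q_1^j,q_2^j$ such that
\begin{equation}\label{eq:ind}
\begin{gathered}
D_W(\xi_j)\text{ is $(\eps_j^{-1},\eps_j^2)$--surjective at }(q_1^j,q_2^j),\\
\|q_1^j\Phi_W(\xi_j)q_2^j\|\le\eps_j^{28}.
\end{gathered}
\end{equation}
If $\|W-V\|$ is small enough, this holds for $j=0$ with $\xi_0=0$. Given~\eqref{eq:ind}, apply Lemma~\ref{lem:linear} to $D_W(\xi_j)$, with parameter $\eps_j$, with $c=\Phi_W(\xi_j)$ and with $\nu=\eps_j^{50}$. This gives projections $q_i^{j+1}$, with a loss of trace at most $C\eps_j$, and an element $x$ with
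\[
\|x\|\le C\eps_j^{-5/2}\eps_j^{28}\le\eps_j^{25}.
\]
Put $\xi_{j+1}=\xi_j+x$. By~\eqref{eq:taylor},
\[
\|q_1^{j+1}\Phi_W(\xi_{j+1})q_2^{j+1}\|\le C\eps_j^{50}\le\eps_j^{49}=\eps_{j+1}^{28}.
\]
Moreover, $\|D_W(\xi_{j+1})-D_W(\xi_j)\|\le C\eps_j^{25}$. So $D_W(\xi_{j+1})$ is $(4\eps_j^{-3/2},C\eps_j^{23})$--surjective at the new projections. For small $\eps$ this gives~\eqref{eq:ind} for $j+1$. The total loss of trace is at most $C\eps$, so all the projections keep trace at least $\frac12$ and the construction continues.

The $\xi_j$ converge in norm to some $\xi$ with $\|\xi\|\le\eps$. The projections $q_i=\bigwedge_jq_i^j$ satisfy $q_1\Phi_W(\xi)q_2=0$. Hence the entries of $\Phi_W(\xi)$ have rank at most $C\eps$.

Every $V'$ close enough to $V$ in measure differs from such a $W$ by matrices of rank at most $\eps$. Then $V_a'$ maps the graph of $\xi_v$ into the sum of the graph of $\xi_w$ and a module of dimension at most $C\eps$. The quiver has finitely many paths, so the subrepresentation $p'$ of $V'$ generated by these graphs exceeds them in dimension by at most $C\eps$. Thus $\|p'-p\|_2\le C\sqrt\eps$.
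\end{proof}

\subsection{Pairs of exceptional type and the main theorem}

The small error in dimension left by Proposition~\ref{prop:lift} will be removed by a mixture.

\begin{prop}\label{prop:exc}
Every pair $(\alpha,\beta)$ of exceptional type is dominant.
\end{prop}
\begin{proof}
Let $\Sigma$ be the real span of the $\dim E_i$, so that $\alpha,\beta,\gamma\in\Sigma$. Take $A$ from (Q4). Some direct sum of copies of the $E_i$ has dimension $\gamma$ and lies in $A^\perp$. By Lemma~\ref{lem:basic}(ii) and Proposition~\ref{prop:unique}, there is a dense set $\X'\subset\X_\gamma$ of representations that lie in $A^\perp$ and have subrepresentations at all vertices of $P(\gamma)$. For them, mixtures realize every point of $P(\gamma)$. By Lemma~\ref{lem:mcduff}, $\pi$ has dense range.

Let $O\subset\Z_{\alpha,\beta}$ be open and nonempty. It contains a point~\eqref{eq:tri} with bounded blocks, and after conjugating we may assume all $u_v=1$. The element $D_V(0)$ depends linearly on $(S,Q)$. At a complex pair $S_0\perp Q_0$ it is the invertible scalar matrix $d_{S_0,Q_0}$. Apply Lemma~\ref{lem:basic}(ii) in $\mathcal A$, and move $(S,Q)$ slightly towards $(S_0,Q_0)$. This gives a point $(V,p)\in O$ to which Proposition~\ref{prop:lift} applies.

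Let $V'\in\X'$ tend to $V$, and choose subrepresentations $S'$ of $V'$ whose projections tend to $p$. Put $Q'=V'/S'$. Since $\Ext(A,Q')=0$, the module $H=\Hom(A,Q')$ has dimension
\[
\langle\dim A,\dim Q'\rangle\longrightarrow\langle\dim A,\beta\rangle=0.
\]
Let $T$ be the range of the evaluation map $A\otimes H\to Q'$. Then $\Hom(A,T)=H$. Also $\Ext(A,T)=0$, because $\Ext(A,A)=0$. The six--term sequence now gives $A\perp Q'/T$. Let $S''\supset S'$ be the preimage of $T$ in $V'$. By (Q4), $\dim S''\in\Sigma$. Since $\dim T\to0$, the projections of $S''$ still tend to $p$.

As $P(\gamma)$ contains a neighborhood of $\alpha$ in $\Sigma$, we can write
\[
\alpha=(1-t)\dim S''+t\alpha',\qquad\alpha'\in P(\gamma),\quad t\to0.
\]
Form the mixture $P$ of $S''$, with weight $1-t$, and of subrepresentations at the vertices, with total weight $t$ and barycenter $\alpha'$. Then $P$ has dimension exactly $\alpha$, and $\|P-p\otimes1\|_2\to0$. By Lemma~\ref{lem:mcduff}, all $V'\in\X'$ close enough to $V$ lie in $\overline{\pi(O)}$.
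\end{proof}

Propositions~\ref{prop:red}, \ref{prop:iso} and~\ref{prop:exc}, together with Lemma~\ref{lem:baire}, give the following.

\begin{thm}\label{thm:quiver}
Let $\M$ be a McDuff factor with separable predual, and let $\alpha\perp\beta$ be dimension vectors of a finite quiver without oriented cycles. Then the representations having a subrepresentation of dimension exactly $\alpha$ form a comeager subset of $\X_{\alpha+\beta}$.
\end{thm}

\begin{thm}\label{thm:main}
Let $\M$ be a McDuff factor with separable predual. There is a dense $G_\delta$ set of triples $(e,f,g)$ of flags in $\M$ for which every Horn triple $(I,J,K)\in\widetilde T^n_r$, for all $1\le r\le n$, has a solution in $\M$.
\end{thm}
\begin{proof}
There are countably many Horn triples, so it suffices to find a comeager set for one of them. Take the quiver with a central vertex $o$ and three arms $1\to2\to\cdots\to r\to o$. Put $\gamma_o=n$ and $\alpha_o=r$. At the $\ell$th vertex of each arm let $\alpha$ equal $\ell$, and let $\gamma$ equal $i_\ell$, $j_\ell$ or $k_\ell$, according to the arm. For $\beta=\gamma-\alpha$, equation~\eqref{eq:sum} gives
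\[
\langle\alpha,\beta\rangle=\sum_{\ell=1}^r(i_\ell+j_\ell+k_\ell-3\ell)-2r(n-r)=0.
\]
A general complex representation of dimension $\gamma$ has injective arrows, so it consists of three partial flags in $\Cpx^n$. Take a subspace as in the definition of a Horn triple. Inside its intersections with each flag, choose nested subspaces of dimensions $1,\ldots,r$. This produces a subrepresentation of dimension $\alpha$. By (Q1), $\alpha\perp\beta$.

Write $\M=M_n(\mathcal N)$, and apply Theorem~\ref{thm:quiver} to the McDuff factor $\mathcal N$. The representations with injective arrows form a dense $G_\delta$ set $\X^\circ\subset\X_\gamma$. Let $\mathcal F$ be the Polish space of triples of chains of projections in $\M$ with traces $(i_\ell/n)$, $(j_\ell/n)$ and $(k_\ell/n)$. Taking the ranges of the paths into $o$ defines a surjection $\X^\circ\to\mathcal F$, which is continuous by Lemma~\ref{lem:basic}(i). It is open, since we reach any nearby chains by multiplying the last arrows by unitaries close to $1$. If $V\in\X^\circ$ has a subrepresentation $p$ of dimension $\alpha$, then $p_o\in\M$ is a solution for the corresponding chains. By Lemma~\ref{lem:baire}, the triples of chains that admit a solution are comeager in $\mathcal F$.

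Finally, restriction from triples of flags to $\mathcal F$ is continuous, and conjugation by unitaries close to $1$ shows that it is open. So the preimage of this comeager set is comeager.
\end{proof}

The same proof, with more arms, applies to any finite number of flags.

\section{Possibilities for other factors and for arbitrary flags}\label{sec:open}

Two natural statements are not proved here.

The first is Theorem~\ref{thm:main} for factors that are not McDuff, such as the free group factors. Section~\ref{sec:red} and Proposition~\ref{prop:lift} hold in every II$_1$--factor with separable predual. However, the graphs in Proposition~\ref{prop:iso} and the mixtures in Proposition~\ref{prop:exc} are brought back into $\M$ by central sequences, and we have no substitute for these.

The second is property AP$_n$ of~\cite{CD} for all Horn triples. It asks for a projection of trace at most $r/n+\eps$ that satisfies the intersection inequalities, for arbitrary flags. Proposition~\ref{prop:lift} needs a nondegenerate linearization, which we obtained by perturbing the flags. For fixed degenerate flags, the argument does not apply.

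\end{document}
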